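# Compound Delta-kick Squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delta-kick squeezing (DKS) entangles a freely falling Bose-Einstein condensate by focusing it once. Its sensitivity gain is limited by the small amount of one-axis twisting available. We show that a fixed number of kicks, arranged like a compound lens, uses this resource far more efficiently: some kicks multiply the squeezing, and the others cancel its curvature aberrations to any chosen order. For every $0<\epsilon<1/2$, fewer than $3/(2\epsilon)$ kicks with total twisting $O(N^{-1+\epsilon})$ bring the phase variance of $N$ atoms a factor $N^{1-\epsilon}$ below the standard quantum limit, with linear detection. The gain comes arbitrarily close to an upper bound valid for all rotations and readouts. For $10^6$ atoms, we prove that three kicks give more than 42 dB with the twisting for which one kick gives 32 dB. All results are analytical and hold in the two-mode model of DKS.

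---

An atom interferometer with $N$ uncorrelated atoms resolves phases down to the standard quantum limit (SQL), $1/\sqrt N$. Entanglement improves on this by a gain $\mathcal G=1/(\sqrt N\Delta\theta)$, up to the Heisenberg limit $\mathcal G^2=N$ [1]. Collisions in a falling Bose-Einstein condensate (BEC) generate entanglement through one-axis twisting, $e^{-i\tau\hat S_z^2}$ [2], but only until the cloud has expanded [3]. Corgier, Gaaloul, Smerzi and Pezzè proposed to refocus the cloud with a brief trap pulse [4]. For this delta-kick squeezing (DKS) they predicted $\mathcal G\approx40$, or 32 dB, with $N=10^6$. Multimode simulations of a variant with $10^5$ atoms have since found $\mathcal G\approx20$, close to the two-mode value [5].

A single twist has two limitations. Its gain grows only as $N\tau$. With linear detection, the curvature of the Bloch sphere also stops this growth at $\mathcal G^2\simeq2(N/3)^{2/3}$, reached for $\tau_{\rm opt}\simeq1.2N^{-2/3}$ [2]. Non-linear measurements relax only the second limitation. Quadratic observables reach $\mathcal G^2\sim N^{4/5}$ and $N^{6/7}$ [6], and an echo reaches $\mathcal G^2\sim N$ [7], but all need $\tau\gg\tau_{\rm opt}$ at large $N$.

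Sequences of twists do better. Pulse trains can imitate two-axis twisting, using tens to thousands of cycles [8,9], but in free fall every twist requires a new focus. Sequences of a few twists have been optimized numerically [10,11]. In the work closest to ours, Thurtell and Miyake obtained $\mathcal G^2\sim N^{1-3^{-K}}$ with $K$ twists, from an approximate analysis supported by numerics [12]. Their last twist has strength $N^{-2/3^K}$, so a gain $\mathcal G^2\sim N^{1-\epsilon}$ costs $\tau\sim N^{-2\epsilon}$.

In this paper we reach the same gain with $\tau\sim N^{-1+\epsilon}$, keeping linear detection and a number of twists independent of $N$. The first ingredient is the known speed-up obtained by reorienting the state during twisting [8,13]. The new ingredient is a corrector, which removes one order of curvature per kick and uses almost no twisting. At lowest order it performs on the state a cancellation like the one that Ref. [6] performs in the measured observable.

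*State preparation with several kicks.* We adopt the model of Ref. [4]. Two momentum modes form a spin $S=N/2$, initially in the coherent state $|\psi_0\rangle$ along $x$. Each DKS stage produces a twist of adjustable strength, which is positive for Raman pulses and of either sign for Bragg pulses. Between stages the clouds are dilute and recombined, and light pulses act as ideal rotations. We therefore have at our disposal

$$
T_\mu(s)=e^{-is\hat S_\mu^2/N}\quad(\mu=x,y,z),\qquad R(a)=e^{-ia\hat S_x}. \tag{1}
$$

We call $s=N\tau$ the shear, and $\tau_{\rm tot}=\sum_j|s_j|/N$ the total twisting. The interferometer applies $e^{i\theta\hat S_y}$. Measuring $\hat S_z$ at $\theta=0$ gives $\mathcal G=\langle\hat S_x\rangle/(\sqrt N\Delta S_z)$ [14].

For $K$ twists about any axes, any rotations between them, and any readout, the gain obeys

$$
\mathcal G\le(\sqrt2+|s_1|)\prod_{j=2}^K(1+|s_j|)\le\sqrt2\left(1+\frac{N\tau_{\rm tot}}{K}\right)^K . \tag{2}
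$$

This is a finite-$K$ counterpart of known speed limits [13,15]. It is proved, like all results below, in the Supplemental Materials. For large shears the best possible gain is thus their product.

*Linear detection with a corrected cascade.* We first apply a cascade of $J$ kicks with positive shears,

$$
U_J=T_z(s_J)R(\tfrac\pi2)\cdots T_z(s_1)R(\tfrac\pi2),\qquad B=s_1s_2\cdots s_J . \tag{3}
$$

Each rotation turns the long axis of the state toward $z$, and the next twist stretches it by $s_j$. The result is a filament $B$ times thinner than a coherent state. It follows the curve $z\approx\phi/s_J$ on the unit sphere, where $\phi$ is the azimuth. A small rotation can only subtract a multiple of $\sin\phi$, and the remaining bend spoils $\Delta S_z$.

We remove the bend with $m$ further kicks,

$$
U_c=T_y\big(b-(m-1)\kappa\big)\,R(a_{m-1})\,T_y(\kappa)\cdots R(a_1)\,T_y(\kappa)\,R(a_0). \tag{4}
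$$

For $m=1$ this is $T_y(b)R(a_0)$. When $a_k=b=0$ the twists cancel. Otherwise each small rotation acts on a differently twisted sphere and deforms the equator in a different way. We choose the $m+1$ parameters to cancel the terms $\phi,\phi^3,\dots,\phi^{2m+1}$ of the filament. These conditions are classical and do not involve $N$.

Our main result is the following. Fix $J\ge1$, $m\ge1$, $\delta>0$, and any $\kappa>0$ below a threshold that depends on $m$. Let all $s_j$ diverge as $N\to\infty$, with $B\le N^{1/2-\delta}$. Then there are $a_k,b=O(1/s_J)$ for which the state $U_cU_J|\psi_0\rangle$ has

$$
\frac{B}{\mathcal G}=1+o(1)+O\!\left(\frac{B^{2m+4}}{s_J\,N^{m+1}}\right). \tag{5}
$$

Whenever the last term vanishes, $\mathcal G\simeq B$. The corrector raises the bound (2) by at most a factor $e^{2(m-1)\kappa+|b|}$, which can be made arbitrarily close to one. In this regime, no other rotations or measurement can do appreciably better with the same twists.

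Two choices illustrate Eq. (5). First, keep the twisting that is optimal for one kick. With $J=2$, $s_1=N^{m/(6m+12)}$ and $s_2=N^{1/3}$, the last term is $O(1)$. For any fixed number $K=m+2\ge3$ of kicks and large $N$,

$$
\mathcal G^2\ge{\rm const}\times N^{1-2/(3K)},\qquad \tau_{\rm tot}<\tau_{\rm opt}. \tag{6}
$$

The exponent rises from $2/3$ to $7/9$ with three kicks and to $8/9$ with six. Reference [12] reaches $8/9$ with two twists, but with a total twisting larger by a factor $N^{4/9}$.

Second, for $0<\epsilon<1/2$, take $B=N^{(1-\epsilon)/2}$ with $J=\lceil(1-\epsilon)/(2\epsilon)\rceil$ equal shears, and $m=\lceil1/\epsilon\rceil-2$. Each shear is at most $N^\epsilon$, and the last term of Eq. (5) is $O(1/s_J)$. Hence

$$
\mathcal G^2\simeq N^{1-\epsilon},\qquad \tau_{\rm tot}=O(N^{-1+\epsilon}),\qquad K<\frac3{2\epsilon}. \tag{7}
$$

By Eq. (2), this gain and twisting require $K\ge(1-\epsilon)/(2\epsilon)$. The number of kicks is therefore optimal within a factor $3/(1-\epsilon)$. The table compares the scalings for linear detection.

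| Preparation | Twists | $\tau_{\rm tot}$ | $\mathcal G^2$ |
|---|---|---|---|
| One twist [2,4] | $1$ | $N^{-2/3}$ | $N^{2/3}$ |
| Ref. [12], $\epsilon=3^{-K}$ | $\log_3(1/\epsilon)$ | $N^{-2\epsilon}$ | $N^{1-\epsilon}$ |
| Eq. (6) | $K$ | $N^{-2/3}$ | $N^{1-2/(3K)}$ |
| Eq. (7) | $<3/(2\epsilon)$ | $N^{-1+\epsilon}$ | $N^{1-\epsilon}$ |

*Three kicks and $10^6$ atoms.* The advantage is already large at the atom number of Ref. [4]. On the equator $y^2=1-x^2$, so the weak twist of the $m=1$ corrector can be replaced by an opposite twist about $x$. Consider

$$
|\psi\rangle=R(-\alpha)\,T_x(\beta)\,T_z(35)\,T_y(4)|\psi_0\rangle, \tag{8}
$$

where $\beta=t/[3(1+t^2)]\approx0.00958$, $\alpha=\beta+\arctan t\approx0.03834$ and $t=17/591$. All three twists are positive, so both Raman and Bragg pulses can be used. For $N=10^6$ we prove

$$
\mathcal G>129\quad(42.2\ {\rm dB}),\qquad N\tau_{\rm tot}<39.01 . \tag{9}
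$$

One kick with this twisting gives about 32 dB, and by Eq. (2) it cannot exceed $\mathcal G=40.5$ with any readout. The variance is thus ten times smaller at equal twisting. Equation (9) also exceeds the 39.8 dB that one twist of optimal strength gives with linear detection.

*Non-linear readout of the cascade.* With Bragg pulses the cascade can be undone after the interferometer, as in echo protocols [4,7,16]. The output state is $U_J^\dagger e^{i\theta\hat S_y}U_J|\psi_0\rangle$, and no corrector is needed. Let $\hat S_z$ be measured with added noise of variance $(\Delta n)^2$. For fixed $J$ and $s_j\ge1$, the gain is

$$
\mathcal Q=\frac{B}{\sqrt{1+4(\Delta n)^2/N}}\left[1+O\Big(\frac B{\sqrt N}+\sum_j\frac1{s_j}\Big)\right]. \tag{10}
$$

Take equal shears, with $B$ a small constant times $\sqrt N$. Then $\mathcal Q^2\propto N$, even for $\Delta n\sim\sqrt N$, with $\tau_{\rm tot}\propto N^{-1+1/(2J)}$. By Eq. (2), no preparation with $J$ twists can lower this exponent. The case $J=1$ is that of Ref. [7]. Two preparation kicks reduce the requirement from $N^{-1/2}$ to $N^{-3/4}$.

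*Residual interactions and technical requirements.* Reference [4] describes interactions during the interferometer by an extra factor $e^{i\tau_{AI}\hat S_y^2}$. The corrector (4) ends with a twist about the same axis. Replacing $b$ by $b+N\tau_{AI}$ therefore cancels a known $\tau_{AI}$ exactly, and Eq. (5) is unchanged.

Linear detection demands accurate control. The filament has aspect ratio $B^2$ and tilt $1/s_J$, so we estimate that $N\tau_J$ must be stable to a fraction $s_J/B^2$. This is about 0.2% for Eq. (8). As in Ref. [4], we have neglected losses, mode mismatch and pulse errors. Kicks applied after splitting must also act symmetrically on the two arms [5]. These effects will limit the useful number of kicks in a given apparatus.

*Conclusion.* Dividing the twisting among a few kicks makes their gains multiply, and a weak corrector makes the whole product accessible to atom counting. With a number of kicks independent of $N$, the exponents of the gain and of the total twisting can both be brought arbitrarily close to their ultimate limits. With a non-linear readout, Heisenberg scaling itself is reached at the optimal twisting exponent. We have not obtained exact Heisenberg scaling with linear detection and bounded $K$, and we have not tracked how the constants in Eq. (5) grow with $m$. A multimode study of the sequence (8) is the natural next step toward a BEC gravimeter.

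---

# Supplemental Materials

## I. Exact relations and upper bound

### Action of a twist

Let $X,Y,Z=\hat S_{x,y,z}/S$. These operators have norm one and satisfy $[X,Y]=2iZ/N$ and $X^2+Y^2+Z^2=1+2/N$. Put $T=T_z(s)$, $\tau=s/N$ and $W=sZ$. From $T^\dagger\hat S_\pm^kT=e^{-ik^2\tau}e^{\pm ikW}\hat S_\pm^k$ we obtain

$$
\begin{aligned}
T^\dagger XT&=e^{-i\tau}[\cos W\,X-\sin W\,Y],\\
T^\dagger YT&=e^{-i\tau}[\sin W\,X+\cos W\,Y],\\
T^\dagger\{X,Y\}T&=e^{-4i\tau}[\sin2W\,(X^2-Y^2)+\cos2W\,\{X,Y\}].
\end{aligned}\tag{S1}
$$

Other axes follow by cyclic permutation. For $R=R(\pi/2)$ we have $R^\dagger ZR=Y$ and $R^\dagger YR=-Z$. The initial state obeys $X\psi_0=\psi_0$, $Z\psi_0=iY\psi_0$ and $\|Z\psi_0\|=N^{-1/2}$.

All operations (1) commute with $R(\pi)$, so $\langle Z\rangle=0$ in our prepared states, and

$$
\mathcal G=\frac{\langle X\rangle}{\sqrt N\,\|Z\psi\|}. \tag{S2}
$$

### Proof of Eq. (2)

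Let $V^2=\sum_\mu(\Delta S_\mu)^2=S(S+1)-|\langle\hat{\mathbf S}\rangle|^2$, which is invariant under rotations. Call the axis of a given twist $z$. During the twist, $\langle\hat S_z\rangle$ and $\Delta S_z$ are constant. Write $V^2=V_\perp^2+(\Delta S_z)^2$.

At any instant, choose the transverse axes so that $\langle\hat S_y\rangle=0$. The Cauchy-Schwarz inequality gives

$$
\left|\frac{dV_\perp^2}{d\tau}\right|=2\left|\langle\hat S_x\rangle\,\langle\{\hat S_y,\hat S_z-\langle\hat S_z\rangle\}\rangle\right|\le2NV_\perp\Delta S_z .
$$

Thus $V_\perp$, and hence $V$, increases by at most $|s|\Delta S_z\le|s|V$. Before the first twist, $V=\sqrt{N/2}$ and $\Delta S_z\le\sqrt N/2$. After it, $V\le(\sqrt2+|s_1|)\sqrt N/2$. Each later twist multiplies $V$ by at most $1+|s_j|$.

For a pure state rotated about $\mu$, the quantum Cramér-Rao bound states that $\Delta\theta\ge1/(2\Delta S_\mu)$ [1]. Hence $\mathcal G\le2V/\sqrt N$, which is the first inequality. The second follows from the inequality of arithmetic and geometric means.

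## II. Linear detection

Error terms in vector equations are meant in norm. Constants may depend on $J,m,\kappa,\delta$ and on the order $k$ of a moment, but not on $N$ or the $s_j$.

### A. Width of the state

Let $\hat n=S-\hat S_x$ and $\|\xi\|_k=\|(\hat n+1)^{k/2}\xi\|$. The operators $\hat S_y$ and $\hat S_z$ connect only neighboring levels $n$ and $n+1$, with matrix elements of modulus at most $\sqrt{N(n+1)}/2$. Therefore, for integer $k\ge1$,

$$
\|\hat S_{y,z}\xi\|_{k-1}\le C_k\sqrt N\|\xi\|_k,\qquad
|\langle\xi'|[\hat S_z,(\hat n+1)^k]|\xi\rangle|\le C_k\sqrt N\|\xi'\|_{k-1}\|\xi\|_k .
$$

We claim that

$$
\|T_z(s)\xi\|_k\le C_k'(1+|s|)^k\|\xi\|_k . \tag{S3}
$$

This is trivial for $k=0$. For $k\ge1$, differentiate $\|T\xi\|_k^2$, and use the second inequality above and $[\hat S_z,T]=0$:

$$
\left|\frac{d}{d\tau}\|T\xi\|_k\right|\le C_k\sqrt N\,\|T\hat S_z\xi\|_{k-1}.
$$

By induction on $k$, the right side is at most $C_k^2C'_{k-1}N(1+|s|)^{k-1}\|\xi\|_k$. Integrating up to $\tau=s/N$ proves Eq. (S3). The same holds for $T_y$, while $R(a)$ preserves all these norms.

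We say that a unit vector has *width* $L$ if $\|\xi\|_k=O((L\sqrt N)^k)$ for every $k$. It then satisfies

$$
\|Y^k\xi\|,\ \|Z^k\xi\|=O(L^k),\qquad\|(1-X)^k\xi\|=O(L^{2k}).
$$

Define $B_j=s_1\cdots s_j$, $L_j=B_j/\sqrt N$, and

$$
\psi_j=U_j\psi_0,\qquad\eta_j=\sqrt N\,U_jZ\psi_0,
$$

with $U_0=1$ and $B_0=1$. The unit vectors $\psi_0$ and $\eta_0$ have $n=0$ and $n=1$. By Eq. (S3), both $\psi_j$ and $\eta_j$ have width $L_j$. The last twist conserves $Z$, so $(s_jZ)^k$ is also $O(L_j^k)$ on both vectors.

### B. From Taylor series to operators

Let $s\ge1$ and $W=sZ$. Suppose that $Y^k$, $W^k$ and $(1-X)^k$ are $O(L^k)$ on a unit vector $\xi$ for every $k$, with $L\le N^{-\delta}$. Fix an even integer $r\ge\max(2/\delta,\,2m+4)$.

Consider polynomials $f(x,y,z,u,c)$ of bounded degree and with bounded coefficients. Let $\hat f$ be the operator obtained by substituting $X,Y,Z,\sin W,\cos W$. These five operators are bounded. Their commutators are $O(s/N)$, since $e^{iW}$ is a rotation by $2s/N$. The ordering therefore changes $\hat f$ only by $O(s/N)$.

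By the *series* of $f$ we mean its Taylor series in $(y,u)$ after setting

$$
c=\sqrt{1-u^2},\qquad z=\frac{\arcsin u}{s},\qquad x=\sqrt{1-y^2-z^2}.
$$

**Lemma.** If the series of $f$ vanishes through order $r$, then $\hat f\xi=O(s/N)$.

*Proof.* Call $f$ negligible if $\hat f\xi=O(s/N)$. Sums of negligible polynomials are negligible. So are their polynomial multiples, because the negligible factor can be ordered to the right.

Let $A_r(u)$ and $Q_r(v)$ be the Taylor polynomials of $\arcsin u$ and $\sqrt{1-v}$ through order $r$. For all real $w$ and all $x\in[-1,1]$,

$$
|w-A_r(\sin w)|+|\cos w-Q_r(\sin^2w)|\le C|w|^{r},\qquad|x-Q_r(1-x^2)|\le C(1-x)^{r}.
$$

We also have $L^{r/2}\le1/N$ and $1-X^2=Y^2+Z^2-2/N$. The following polynomials are therefore negligible:

$$
y^{r/2},\quad u^{r/2},\quad c-Q_r(u^2),\quad z-A_r(u)/s,\quad x-Q_r(y^2+z^2).
$$

Use the last three to eliminate $x$, $z$ and $c$ from $f$. What remains is a polynomial in $(y,u)$, with bounded coefficients, that agrees with the series through order $r$. Each of its monomials has degree above $r$, and so is a multiple of $y^{r/2}$ or $u^{r/2}$. ∎

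The first scalar inequality also gives $[W-A_r(\sin W)]\xi=O(1/N)$.

### C. The cascade

We show by induction that

$$
[Z-h_j(Y)]\psi_j=\frac{\eta_j+o(1)}{B_j\sqrt N}. \tag{S4}
$$

Here $h_0=0$, and for $j\ge1$, $h_j$ is a real odd polynomial of degree at most $r$ with coefficients $O(1/s_j)$. The case $j=0$ is the definition of $\eta_0$.

Apply $T_z(s)R(\pi/2)$, with $s=s_j$, to the relation for $j-1$. The rotation turns $Z-h_{j-1}(Y)$ into $-Y-h_{j-1}(Z)$. Equation (S1), with $s\to-s$, then gives

$$
\hat d\,\psi_j=-\frac{\eta_j+o(1)}{B_{j-1}\sqrt N},\qquad \hat d=\cos W\,Y-\sin W\,X+h_{j-1}(Z). \tag{S5}
$$

We have absorbed an error $O(s/N)$ from the phase in Eq. (S1). This is allowed because $(s/N)B_{j-1}\sqrt N=L_j\to0$.

In the coordinates $y$ and $w=\arcsin u$, the series of $d$ is that of

$$
d(y,w)=y\cos w-\sin w\sqrt{1-y^2-w^2/s^2}+h_{j-1}(w/s).
$$

This function is odd in $(y,w)$. It is jointly analytic in $y$, $w$, $1/s$ and the coefficients of $h_{j-1}$, and these parameters tend to zero. Moreover $\partial_wd(0,0)=-1+o(1)$. By the analytic implicit function theorem, its zero set near the origin is an odd curve $w=p(y)$, and

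$$
w-p(y)=q(y,w)\,d(y,w),\qquad q(0,0)=-1+o(1).
$$

Each Taylor coefficient of $p$ and $q$ is bounded uniformly in $N$.

Replace $p$ and $q$ by their Taylor polynomials in $(y,u)$ through order $r$. The lemma, applied to $A_r-p-qd$, gives

$$
[W-p(Y)]\psi_j=\hat q\,\hat d\,\psi_j+O(s/N).
$$

The operator $\hat q$ is bounded. It satisfies $\hat q\eta_j=-\eta_j+o(1)$, because $Y\eta_j$ and $\sin W\,\eta_j$ are $O(L_j)$. Inserting Eq. (S5) and dividing by $s$ proves Eq. (S4), with $h_j=p/s_j$.

### D. Choice of the corrector

On the classical sphere, $T_y(s)$ rotates each point about the $y$ axis by the angle $sy$, and $R(a)$ rotates it about the $x$ axis by $a$. Let $F(y,z)$ be the final $z$ coordinate, under the sequence (4), of the point $(\sqrt{1-y^2-z^2},y,z)$. The function $F$ is odd in $(y,z)$ and analytic in all variables and parameters. It equals $z$ when $a_k=b=0$.

Equation (4) can be written as

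$$
U_c=T_y(b)\prod_{k=0}^{m-1}T_y(-k\kappa)R(a_k)T_y(k\kappa),
$$

with $k$ increasing from right to left. The $k$th factor is generated by the function $a_k[x\cos(k\kappa y)+z\sin(k\kappa y)]$, and $T_y(b)$ by $by^2/2$. On the equator, $(x,y)=(\cos\phi,\sin\phi)$, we thus have to first order in the parameters

$$
F(y,0)=-\partial_\phi H,\qquad H=\frac b2y^2+\sum_{k=0}^{m-1}a_k\,x\cos(k\kappa y). \tag{S6}
$$

We claim that, for small $\kappa>0$, the linear map from $(a_0,\dots,a_{m-1},b)$ to the coefficients of $y,y^3,\dots,y^{2m+1}$ in Eq. (S6) is invertible.

These coefficients vanish exactly when $H$ is constant up to $O(y^{2m+4})$. We must therefore show that the $m+2$ functions $1$, $y^2$ and $x\cos(k\kappa y)$ have linearly independent Taylor polynomials through order $y^{2m+2}$.

Replace the cosines by their successive divided differences at the distinct nodes $(k\kappa)^2$. As $\kappa\to0$, these tend to $(-1)^ky^{2k}/(2k)!$. By continuity of the determinant, it suffices to treat $1$, $y^2$ and $xy^{2k}$ with $0\le k<m$. Since $y^2=1-x^2$, these span the same space as the $m+2$ distinct monomials

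$$
1,\quad x^2,\quad x,\ x^3,\ \dots,\ x^{2m-1}.
$$

A combination that is $O(y^{2m+4})$ has a zero of order $m+2$ at $x=1$. Applying $(x\partial_x)^l$ at $x=1$, for $l=0,\dots,m+1$, gives a non-singular Vandermonde system for its coefficients. The combination is therefore zero, which proves the claim.

Now fix $\kappa$, and regard the coefficients of $h_J$ as small parameters. The implicit function theorem provides $a_k,b=O(1/s_J)$ for which the coefficients of $y,\dots,y^{2m+1}$ in $F(y,h_J(y))$ vanish exactly. Every higher coefficient is $O(1/s_J)$, since it is analytic in the parameters and vanishes with them. Consequently

$$
F(y,z)=\tilde q(y,z)\,[z-h_J(y)]+\frac{y^{2m+3}}{s_J}\,\rho(y), \tag{S7}
$$

where $\tilde q$ and $\rho$ have bounded Taylor coefficients and $\tilde q(0,0)=1+o(1)$.

### E. Proof of Eq. (5)

The shears in $U_c$ are bounded, so all intermediate states have width $L_J\le N^{-\delta}$. The lemma applies to them with $s=1$, where expanding in $(y,u)$ is equivalent to expanding in $(y,z)$.

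Let $E$ be one twist or rotation in Eq. (4), $\xi$ the state before it, and $f$ a polynomial in $x,y,z$. By Eq. (S1), $E^\dagger\hat fE$ equals $f$ evaluated on the classically transformed operators, up to $O(1/N)$. Each sine or cosine of a bounded multiple of $Y$ can be moved to the right and replaced on $\xi$ by its Taylor polynomial, again at a cost $O(1/N)$. Hence

$$
\hat fE\xi=E\hat f_E\xi+O(1/N),
$$

where $f_E$ is the Taylor polynomial, through order $r$, of $f$ composed with the classical map of $E$. Each such map fixes the point $x=1$, so the truncations compose consistently.

Start from $f=z$ and pass through all factors of $U_c$. Equations (S7) and (S4) give

$$
U_c^\dagger ZU_c\psi_J=\hat F\psi_J+O(1/N)=\frac{\eta_J+o(1)}{B\sqrt N}+O\!\left(\frac{L_J^{2m+3}}{s_J}\right).
$$

Finally, $\|\eta_J\|=1$, and the corrected state has $\langle X\rangle=1-O(L_J^2)$. Equation (S2), with $L_J=B/\sqrt N$, yields Eq. (5).

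## III. Non-linear readout

Write $A_j=U_j^\dagger AU_j$ and $\mathcal DA=i[\hat S_z,A]$. Averages in this section are taken in $\psi_0$. At $\theta=0$ the output state is $\psi_0$, so the measured variance is $N/4+(\Delta n)^2$. The slope of the signal is $S\langle\mathcal DY_J\rangle$. Therefore

$$
\mathcal Q=\frac{|\langle\mathcal DY_J\rangle|}{\sqrt{1+4(\Delta n)^2/N}} .
$$

With $W=s_jY_{j-1}$, Eq. (S1) gives $Z_j=Y_{j-1}$ and

$$
X_j=e^{-is_j/N}[\cos W\,X_{j-1}+\sin W\,Z_{j-1}],\qquad
Y_j=e^{-is_j/N}[\sin W\,X_{j-1}-\cos W\,Z_{j-1}].
$$

The map $\mathcal D$ obeys the product rule, and

$$
\mathcal De^{\pm iW}=\pm i\int_0^1e^{\pm ilW}(\mathcal DW)\,e^{\pm i(1-l)W}\,dl .
$$

By induction, $\mathcal DX_j$, $\mathcal DY_j$ and $\mathcal DZ_j$ have operator norm $O(B_j)$.

Section II.A requires no upper bound on $L_j$. It shows that $W\psi_0$ and $Z_{j-1}\psi_0$ are $O(L_j)$. The same holds for $(1-X_{j-1})\psi_0$, since $(1-X)^2\le2(1-X)$.

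In the terms of $\langle\mathcal DY_j\rangle$ that contain $\mathcal DW$, we may therefore replace the exponentials and $X_{j-1}$ by one, and $Z_{j-1}$ by zero, with error $O(B_jL_j)$. The other terms are $O(B_{j-1})$. Thus

$$
\langle\mathcal DY_j\rangle=s_j\langle\mathcal DY_{j-1}\rangle+B_j\,O(L_j+1/s_j).
$$

Since $\langle\mathcal DY_0\rangle=\langle X\rangle=1$, Eq. (10) follows.

## IV. The three-kick sequence

Here $N=10^6$. Let $\chi=T_y(4)\psi_0$, $T=T_z(35)$, $\psi'=T\chi$, $W=35Z$ and $P=1-X$.

### Moments after the first kick

In $\chi$, the variable $Y$ is binomial. Its even moments are at most those of a Gaussian of variance $1/N$.

For $Z$, consider the product of the Pauli matrices $\sigma_z$ of $k$ atoms. Write $\hat S_y=\hat S_{\rm in}+\hat S_{\rm out}$ for these atoms and the rest. The product commutes with $\hat S_{\rm in}^2$ and $\hat S_{\rm out}^2$, so only the cross term of the twist acts on it. Its mean is

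$$
c_k=(-1)^k\langle\sin^k(8\hat S_{\rm out}/N)\rangle_{\psi_0}.
$$

This vanishes for odd $k$, and $0\le c_k\le(k-1)!!\,(16/N)^{k/2}$ for even $k$. Now

$$
\langle e^{\lambda NZ}\rangle_\chi=\sum_k\binom Nk c_k\cosh^{N-k}\!\lambda\,\sinh^k\!\lambda .
$$

Coefficient by coefficient, $\cosh\lambda$ is bounded by $e^{\lambda^2/2}$ and $\sinh\lambda$ by $\lambda e^{\lambda^2/2}$. Using $\binom Nk\le N^k/k!$, the sum is bounded in the same sense by $e^{17N\lambda^2/2}$. The even moments of $W$ are therefore at most those of a Gaussian of variance

$$
\nu=35^2\times17/N=0.020825 .
$$

### Small terms

Equation (S1) and $Z\psi_0=iY\psi_0$ give exactly

$$
Z\chi=e^{-4i/N}(iY\cos4Y-\sin4Y)\chi,\qquad P\chi=f(Y)\chi,
$$

where $f(y)=1-e^{-4i/N}(\cos4y+iy\sin4y)$. We have $|f|\le4/N+9y^2$ and $|f'|\le18|y|$.

The function multiplying $\chi$ in $Z\chi$ has modulus at most $\sqrt{17}|y|$. It differs from $(i-4)y$ by at most $4\sqrt{17}|y|/N+19|y|^3$. Hence

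$$
\left\|\left(Y+\tfrac{4+i}{17}Z\right)\chi\right\|<3\times10^{-8}. \tag{S8}
$$

Up to phases, $X$ and $Z$ are half-sums of two ladder operators that shift $Y$ by $\pm2/N$ and have norm at most $1+1/N$. The vectors $[X,f(Y)]\chi$ and $[Z,f(Y)]\chi$ thus have norm at most

$$
(1+1/N)\,\frac{36}N\left(\|Y\chi\|+\frac2N\right)<3.7\times10^{-8}.
$$

Commuting $f(Y)$ to the left, we obtain

$$
\begin{gathered}
\|ZP\chi\|\le\sqrt{17}\,(4+9\sqrt{15})N^{-3/2}+3.7\times10^{-8}<2\times10^{-7},\\
\|P\chi\|<2\times10^{-5},\qquad\|P^2\chi\|<4\times10^{-8},\\
\|\{P,Y\}\chi\|<10^{-7},\qquad\|Y^2\chi\|<1.8\times10^{-6}.
\end{gathered}\tag{S9}
$$

By Eq. (S1), $T^\dagger PT\chi$ differs from $(1-\cos W)\chi$ by at most $35/N+\|P\chi\|+\|Y\chi\|<1.06\times10^{-3}$. With $1-\cos w\le w^2/2$ and $\|[P,Y]\|=2/N$, this gives

$$
\langle X\rangle_{\psi'}>0.988,\qquad\|PY\psi'\|<0.0192,\qquad\tfrac12\|\{P,Y\}\psi'\|<0.0192 . \tag{S10}
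$$

### Effect of the corrector

The last twist and rotation in Eq. (8) conserve $X$. They map $Z$ to $e^{-i\beta/N}(\cos\vartheta\,Z+\sin\vartheta\,Y)$, where $\vartheta=\beta X-\alpha=-\arctan t-\beta P$. Hence $\|Z\psi\|\le\|(Z+\tan\vartheta\,Y)\psi'\|$.

Since $0\le P\le2$, we have $|\vartheta|<0.04792$. By Taylor's theorem, $\tan\vartheta$ differs from $-t(1+P/3)$ by at most $4.42\times10^{-6}P^2\le8.84\times10^{-6}P$. Define

$$
\gamma=35t=\frac{595}{591},\qquad M=\frac43Y-\frac16\{X,Y\}.
$$

Then $(1+P/3)Y=M-iZ/(3N)$, and Eq. (S10) gives

$$
35\|Z\psi\|\le\|(W-\gamma\,T^\dagger MT)\chi\|+6\times10^{-6}. \tag{S11}
$$

We evaluate $T^\dagger MT$ with Eq. (S1), where now $\tau=35/N$. Dropping the phases $e^{-i\tau}$ and $e^{-4i\tau}$ changes its action on $\chi$ by at most

$$
\tfrac23\tau\|\{P,Y\}\psi'\|+\tfrac{10}3\tau^2<10^{-6}.
$$

The remaining operator is exactly

$$
g(W)+g'(W)Y-\ell(W)P-\tfrac16\sin2W\,(P^2-Y^2)+\tfrac16\cos2W\,\{P,Y\},
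$$

with $g(w)=\frac43\sin w-\frac16\sin2w$ and $\ell(w)=\frac43\sin w-\frac13\sin2w$.

The odd function $\ell$ is non-negative on $[0,\pi]$, is bounded by $5/3$, and has $\ell'=1-\frac43(\cos w-\frac12)^2\le1$. Therefore $|\ell(w)|\le|w|$. By Eq. (S9), the last three terms contribute less than $7.33\times10^{-6}$.

In the second term we use Eq. (S8) and $|g'|\le5/3$, at a cost of at most $5\times10^{-8}$. Multiplying these three errors by $\gamma$ and adding the one in Eq. (S11), we find

$$
35\|Z\psi\|\le\gamma\|\Gamma(W)\chi\|+1.45\times10^{-5},
$$

$$
\Gamma(w)=w-g(w)-\frac{4w}{595}\,[1-g'(w)]+\frac{iw}{595}\,g'(w).
$$

### Sensitivity gain

We have $0\le1-g'=\frac23(1-\cos w)^2\le w^4/6$. Both $w-g$ and $4w(1-g')/595$ therefore have the sign of $w$ and modulus at most $|w|^5/30$. It follows that $|{\rm Re}\,\Gamma|\le|w|^5/30$. Also $g'^2\le1+w^8/36$, so

$$
|\Gamma(w)|^2\le\frac{w^2}{595^2}+\frac{w^{10}}{899}.
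$$

The Gaussian moment bound gives

$$
\|\Gamma(W)\chi\|^2\le\frac{\nu}{595^2}+\frac{945\,\nu^5}{899}<6.30\times10^{-8}.
$$

Thus $35\|Z\psi\|<2.68\times10^{-4}$. By Eqs. (S2) and (S10),

$$
\mathcal G>\frac{0.988\times35}{10^3\times2.68\times10^{-4}}>129,
$$

which is Eq. (9).
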